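# Activated scaling and the multicritical point of the contact process with quenched dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove activated scaling for the site-diluted contact process at the percolation threshold, in a range of infection rates that extends strictly below the critical rate of the one-dimensional process. In this range the logarithm of the lifetime of a cluster equals its mass up to logarithmic factors, and the stationary density is comparable to the percolation probability. On the triangular lattice this gives the exact exponents $\psi=91/48$, $\delta=5/91$ and $\beta=5/36$. It follows that, in every dimension $d\ge2$, the multicritical point lies strictly below the one-dimensional critical rate. For the transition away from the percolation threshold we prove the bound $\psi\le1$.

## 1. Introduction

Frozen vacancies can change the nature of a phase transition. According to the Harris criterion [1], they should do so for the contact process below four dimensions. A strong-disorder renormalization group [2] predicts activated dynamics, with powers of $\ln t$ replacing powers of $t$, and the exponents of the random transverse-field Ising model [3]. Simulations support this prediction [4, 5].

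Wada and de Oliveira [5] measured $\psi=0.55(3)$, $\delta=1.88(11)$ and $\beta=1.11(6)$ on the diluted square lattice, assuming activated scaling in their fits. They also found that the critical rate $\lambda_c(p)$ tends to a finite value $\lambda_*$ as the fraction $p$ of open sites decreases to the percolation threshold $p_c$.

The phase boundary thus has two parts, which meet at the multicritical point $(p_c,\lambda_*)$ [6]. One is the generic line $\lambda=\lambda_c(p)$, $p>p_c$. The other is the percolation line $p=p_c$, $\lambda>\lambda_*$. For the latter, Vojta and Lee [7] predicted activated scaling with the exponents that Senthil and Sachdev [8] had found for the diluted transverse-field Ising model.

To our knowledge, all rigorous work on this prediction requires $\lambda>\lambda_1$, where $\lambda_1$ is the critical rate on $\mathbb Z$. Every long path then sustains the infection by itself. Durrett [9] used this fact to obtain lower bounds on lifetimes and the inequality $\lambda_*\le\lambda_1$. For $\lambda>\lambda_1$, lifetimes exponential in the cluster mass follow from Mountford, Mourrat, Valesin and Yao [10]; see also [11]. These arguments do not apply at or below $\lambda_1$, where the infection dies on a chain.

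Here we prove the prediction for all $\lambda\ge\lambda_0$, with $\lambda_0<\lambda_1$. The range $\lambda_0\le\lambda\le\lambda_1$ and the strict inequality $\lambda_*<\lambda_1$ are new. We also bound $\psi$ on the generic line. We fall short of proving activated scaling on that line, and its numerical exponents are not refined here.

The main difficulty is that clusters contain arbitrarily long unbranched chains, so the enhancement method of Aizenman and Grimmett [12] does not apply directly. We show that side branches at spacing $g$ give a gain that is only polynomially small in $g$, whereas gaps of length $g$ are exponentially rare. A similar balance appears in brochette percolation [13].

Our proof uses Durrett's inequality for the right edge [14] and the critical box-crossing property [15], which was recently applied to random enhancements in time [16]. We glue crossings as in [17], combine lifetimes of disjoint regions in the spirit of [10, 11], and use a multiscale induction of the type developed in [18, 19].

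## 2. Models and basic estimates

We need two models: the diluted process, and an auxiliary chain with leaves.

### 2.1. First model

The lattice is $\mathbb Z^d$, $d\ge2$, or the triangular lattice drawn on $\mathbb Z^2$. Its coordination number is $k$. Distances are taken in the maximum norm, $B_r(x)$ is the box of radius $r$ around $x$, and $B_r=B_r(0)$.

Sites are open independently with probability $p$. We write $\mathbf P$ for this law and $\mathcal C$ for the cluster of the origin. Set $\Theta(p)=\mathbf P(|\mathcal C|=\infty)$ and, at $p=p_c$, $\pi(n)=\mathbf P(|\mathcal C|\ge n)$. Hammersley's bound [20] gives $\pi(n)\ge cn^{1-d}$.

An infected site recovers at rate $1$ and infects each open neighbor at rate $\lambda$. The parameter used in [5] is $k\lambda$. We use the graphical representation by recovery marks and arrows [21]. Probabilities for a fixed set of open sites are denoted by $\Pr$, and $(x,s)\to(y,t)$ means that an infection path joins the two points. By duality, $\Pr((x,0)\to(y,t))$ is symmetric in $x$ and $y$.

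Let $P(t)$ be the disorder-averaged probability that an infection started at the origin is alive at time $t$. It equals the averaged density at time $t$ when all open sites are initially infected. Put
$$\rho=P(\infty),\qquad \lambda_c(p)=\inf\{\lambda:\rho>0\},\qquad \lambda_*=\lim_{p\downarrow p_c}\lambda_c(p).$$

A finite set $H$ of open sites is *crossed* during a time interval if some infection path stays in $H$ throughout that interval. Let $\tau_H$ be the extinction time of the process confined to $H$ and started from all of $H$. In each unit of time, with probability at least $e^{-K_1|H|}$, every site has a mark and no arrow occurs, where $K_1=1+k\lambda$. Hence
$$\Pr(\tau_H>t)\le\exp\big(-\lfloor t\rfloor e^{-K_1|H|}\big).\tag{1}$$

Until the proof of Theorem 1 we take $1/(2k)\le\lambda\le\lambda_1$, and all constants are uniform in this range.

For $b\ge2$, call $H$ *$b$-accessible* if, for all $x,y\in H$, an infection started at $x$ and confined to $H$ reaches $y$ by time $b$ with probability at least $1/b$. A single bond is $C_0$-accessible for some constant $C_0$. By the strong Markov property, the union of two intersecting sets with parameters $b$ and $b'$ is $bb'$-accessible.

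We say that $H$ *relays to* $H'$ during $[s,t]$ if the following holds. Whenever a path in $H$ and a path in $H'$ both span $[s,t]$, the starting point of the first is connected to the endpoint of the second. The property passes to subsets of $H$ and $H'$.

**Lemma 1.** *Let $H$ and $H'$ be disjoint and joined by a bond. Suppose that each is $b$-accessible, has at most $b$ sites, and is crossed during $[0,2b]$ with probability at least $1/2$. If $b$ is large, then with probability at least $1-e^{-b}$, $H$ relays to $H'$ during $[0,b^{15}]$, through paths in $H\cup H'$.*

*Proof.* We first work inside $H$. Some site $z$ starts an infection that lasts until time $2b$ with probability at least $1/(2b)$. For each $s\le2b$ there is therefore a site $y$ with $\Pr((z,0)\to(y,s/2))\ge1/(2b^2)$. Duality gives $\Pr((z,0)\to(z,s))\ge1/(4b^4)$.

For any $x,y\in H$, run the process forward from $(x,0)$ and the dual process backward from $(y,2b)$. Stop each when it first reaches $z$, allowing each a time $b$. The marks and arrows between the two stopping times are unexplored. Thus
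$$\Pr((x,0)\to(y,2b))\ge1/(4b^6).\tag{2}$$
The same holds in $H'$.

Let $uv$ be the bond, with $u\in H$. Set $h=b^{15}$ and fix $x\in H$, $y\in H'$. Divide $[0,h]$ into $M=\lfloor h/(4b+1)\rfloor$ blocks of length $4b+1$ and a remainder. Each block has a central interval of unit length.

- Let $X_i$ indicate that the process in $H$ started from $(x,0)$ occupies $u$ throughout the $i$th central interval.
- Let $Y_i$ indicate that the dual process in $H'$ started from $(y,h)$ occupies $v$ throughout that interval, and that the interval contains an arrow from $u$ to $v$.

If $X_i=Y_i=1$, then $(x,0)\to(y,h)$.

By (2), if the forward process is alive at the beginning of block $i$, then $X_i=1$ with conditional probability at least $\sigma=cb^{-6}$. The same is true of $Y_i$ in reversed time. The dual process and the $Y_i$ are independent of the forward process.

Condition on the forward process first, and then average over it. The probability that both processes survive without connecting is at most
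$$E\big[\mathbf 1_{\{\text{forward process survives}\}}(1-\sigma)^{\sum_iX_i}\big]\le(1-\sigma^2)^M\le e^{-c'b^2}.$$
Summing over at most $b^2$ pairs $(x,y)$ finishes the proof. ∎

### 2.2. Second model

Throughout this subsection $\lambda=\lambda_1$. We use two known facts about the process on $\mathbb Z$.

First, let $r_t^A$ be the rightmost infected site at time $t$, starting from $A$. Then $Er_t^{(-\infty,0]}\ge0$. Moreover, for every infinite $A\subset(-\infty,x-1]$,
$$E\big[r_t^{A\cup\{x\}}-r_t^A\big]\ge1.\tag{3}$$
See [14] and chapter VI of [21].

Second, we use the box-crossing property of Duminil-Copin, Tassion and Teixeira [15], proved there for oriented percolation and stated to extend to the contact process. There are $\epsilon,c_0\in(0,1)$ and, for all large integers $t$, integers $w_t$ with $t^\epsilon\le w_t\le t^{1-\epsilon}$, such that each of the following events has probability at least $c_0$:

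- an infection path crosses $[0,3w_t]\times[0,t]$ from left to right;
- an infection path crosses $[0,w_t]\times[0,3t]$ from bottom to top.

Given $\ell$, choose $t\le C\ell^{1/\epsilon}$ with $w_t\ge\ell$. A left-right crossing contains an arrow from $0$ to $1$ followed by a path from $1$ to $\ell$ inside $[1,\ell]$. The mean number of arrows from $0$ to $1$ is $\lambda_1t$. By the Markov property, site $1$ infects site $\ell$ within time $t$, inside $[1,\ell]$, with probability at least $c_0/(\lambda_1t)$. Consequently,
$$\text{a chain of $\ell$ sites is $A_0\ell^{1/\epsilon}$-accessible}\tag{4}$$
for some constant $A_0$.

The second model is the chain $\{1,\dots,n\}$ in which each site $x$ of a set $D\subset\{2,\dots,n-1\}$ has its own extra neighbor $x'$.

**Lemma 2.** *There are $a,\gamma\in(0,1/4]$ such that the following holds for large $n$. If every block of $g=\lfloor n^\gamma\rfloor$ consecutive sites meets $D$, then the extinction time of this model at $\lambda=\lambda_1$ satisfies*
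$$\Pr(\tau\le e^{n^a})\le\tfrac12e^{-n^a}.$$

*Proof.* Extend the chain to $\mathbb Z$, and add to $D$ all sites outside $[1,n]$. For $x\in D$ and an integer $j$, say that $(x,j)$ is *rescued* if, during $[j,j+1)$:

- there is no arrow between $x$ and $x\pm1$, and no mark at $x'$;
- there is exactly one mark at $x$, and it lies in the middle third;
- there is an arrow from $x$ to $x'$ in the first third, and one from $x'$ to $x$ in the last third.

This event has a fixed probability $c_1>0$. Erase the mark in every rescued interval, and then discard the leaves. The result is a modified one-dimensional diagram, independent in disjoint integer time intervals. Any of its paths between integer times gives a true infection path, because an erased mark can be bypassed through the leaf.

*Drift of the edge.* Let $\zeta_j$ be the modified process started from $(-\infty,0]$, and let $R_j$ be its right edge. Write $f_s(A)=Er_s^A$ for the unmodified process. Let $\zeta'_{j+1}$ be obtained from $\zeta_j$ by one unit of unmodified evolution. Then
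$$\zeta'_{j+1}\subset\zeta_{j+1},\qquad Ef_{t-j-1}(\zeta'_{j+1})=Ef_{t-j}(\zeta_j).$$
If $R_j=x\in D$ and $(x,j)$ is rescued, then $x\in\zeta_{j+1}$ while $\zeta'_{j+1}\subset(-\infty,x-1]$. By (3),
$$Ef_{t-j-1}(\zeta_{j+1})-Ef_{t-j}(\zeta_j)\ge c_1\Pr(R_j\in D).$$
Summing, and using $f_t(\zeta_0)\ge0$, we get
$$ER_t\ge c_1\sum_{j<t}\Pr(R_j\in D).\tag{5}$$

Given $\zeta_j$, let $x$ be the first site of $D$ to the right of $R_j$, and let $s$ be the first time after $j$ at which the modified process reaches $x$. Put $u=\lceil A_0(g+1)^{1/\epsilon}\rceil$. By (4), $s\le j+u$ with probability at least $1/u$.

The time $s$ does not depend on the marks at $x$ or on the arrows from $x$ to $x+1$ after time $j$. With probability $e^{-1-\lambda_1}$ there are none of these in $[s,s+1]$, and then $R_{\lceil s\rceil}=x$. Every $u$ consecutive terms with $j\ge1$ therefore contribute at least $c/u$ to (5). So there is a constant $A\ge1$ such that
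$$ER_t\ge g^{-A}t\qquad\text{for all }g\ge2\text{ and }t\ge g^A.$$

*Horizontal crossings.* The edge $R_t$ is bounded above by a Poisson variable $Z$ of mean $\lambda_1t$. Take $t=\lceil2ng^A\rceil$. The Cauchy–Schwarz inequality gives
$$\Pr(R_t\ge n)\ge\Pr\big(R_t\ge\tfrac12ER_t\big)\ge\frac{(ER_t)^2}{4EZ^2}\ge cg^{-2A}.$$
On this event the modified diagram has a left-right crossing of $[1,n]\times[0,t]$.

Choose $\gamma=\epsilon/(18A)$ and $h=\lceil n^{1+\epsilon/2}\rceil$. The rectangle $[1,n]\times[0,h]$ allows $\lfloor h/t\rfloor$ independent attempts. It has no left-right crossing with probability at most
$$\exp(-cn^{\epsilon/2}g^{-3A})\le\exp(-cn^{\epsilon/3}).$$
The same bound holds from right to left.

*Vertical crossings.* Since $w_h\le2n^{1-\epsilon/2}$, the chain contains $cn^{\epsilon/2}$ disjoint intervals of $w_h+1$ sites. By the box-crossing property, it fails to be crossed during $[0,2h]$ with probability at most $\exp(-cn^{\epsilon/2})$.

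*Gluing.* Suppose that, for all integers $0\le l\le e^{n^a}$, there is a vertical crossing during $[lh,(l+2)h]$, and that there are horizontal crossings in both directions during $[(l+1)h,(l+2)h]$.

Two successive vertical crossings either meet or stay ordered during their common interval. In the second case, one of the horizontal crossings meets the earlier one first and the later one afterwards. The crossings thus form a path lasting beyond time $e^{n^a}$. With $a=\epsilon/4$, the total probability of failure is at most
$$3(e^{n^a}+1)e^{-cn^{\epsilon/3}}\le\tfrac12e^{-n^a}.\qquad∎$$

## 3. Scaling relations and multiscale analysis

On the percolation line the scaling relations take the following form.

**Theorem 1.** *There are $\lambda_0<\lambda_1$ and $c>0$ such that the following statements hold for every $\lambda\ge\lambda_0$, with a constant $K=K(\lambda)$.*

*(i) For all $p$, $\;c\,\Theta(p)\le\rho(p,\lambda)\le\Theta(p)$. In particular, $\lambda_*\le\lambda_0<\lambda_1$.*

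*(ii) At $p=p_c$, the averaged probability that $|\mathcal C|=n$ and $\ln\tau_{\mathcal C}\notin[\,n/(\ln n)^K,\;Kn\,]$ decays faster than any power of $n$.*

*(iii) At $p=p_c$ and for large $t$,*
$$\frac{\pi\big(\ln t\,(\ln\ln t)^K\big)}{(\ln\ln t)^K}\le P(t)\le2\,\pi\big(K^{-1}\ln t\big).$$

On the square lattice $\pi(n)$ lies between two negative powers of $n$ [22], so $P(t)$ lies between two negative powers of $\ln t$.

On the triangular lattice, $\pi(n)=n^{-5/91+o(1)}$, $\Theta(p)=(p-p_c)^{5/36+o(1)}$, and critical clusters have fractal dimension $d_F=91/48$ [22, 23, 24]. Therefore
$$P(t)=(\ln t)^{-5/91+o(1)},\qquad\rho=(p-p_c)^{5/36+o(1)}.\tag{6}$$
Part (ii) identifies the tunneling exponent, defined by $\ln\tau\sim L^\psi$ for a cluster of linear size $L$, as $\psi=d_F$.

### 3.1. Long paths

Call a self-avoiding open path $x_1,\dots,x_n$ *taut* if $x_i$ and $x_j$ are adjacent only when $|i-j|=1$, and have a common open neighbor only when $|i-j|\le2$. Shortest open paths are taut, and so are subpaths of taut paths.

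The *sleeve* of a taut path consists of the path and the open neighbors of its inner sites $x_2,\dots,x_{n-1}$. Disjoint subpaths have disjoint sleeves, contained in the sleeve of the whole path.

With $a$ from Lemma 2, set
$$b_n=\exp(n^{a/2}),\qquad T_n=\exp(n^a).$$
For large $n$, $T_n$ exceeds any fixed power of $b_n$. A taut path of $n$ sites is *good* if its sleeve $S$ is $b_n$-accessible and $\Pr(\tau_S\le T_n)\le1/T_n$. A site $x$ is *$n$-bad* if some taut path of $n$ sites starting at $x$ is not good. This depends only on the sites in $B_n(x)$.

In the next two lemmas $m$ is large and $N\le b_m$.

**Lemma 3.** *Let $S_1,\dots,S_N$ be the sleeves of consecutive good subpaths, of $m$ sites each, of a taut path. Their union is $b_m^{17}$-accessible.*

*Proof.* Put $b=b_m$ and $h=b^{15}$. Take $x\in S_i$ and $y\in S_j$, where by symmetry we may assume $i<j$. Some site of $S_i$ starts an infection lasting a time $h$ in $S_i$ with probability at least $1/(2b)$. By accessibility, the infection from $x$ lasts until time $h$ in $S_i$ with probability at least $1/(2b^2)$.

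For $l=1,\dots,j-i$, require that $S_{i+l}$ be crossed during $[(l-1)h,(l+1)h]$, and that $S_{i+l-1}$ relay to $S_{i+l}$ during $[(l-1)h,lh]$. By Lemma 1, one of these requirements fails with probability at most $N(T_m^{-1}+e^{-b})\le1/(4b^2)$.

The infection therefore reaches $S_j$ by time $Nh$ with probability at least $1/(4b^2)$. It then reaches $y$ within a further time $b$ with probability at least $1/b$. ∎

**Lemma 4.** *Let $S_1,\dots,S_N$, $N\ge2$, be disjoint sleeves of good paths of $m$ sites, and put $b=b_m^{20}$. Suppose that for all $i\ne j$ there is a $b$-accessible set $H_{ij}\supset S_j$ of at most $b$ sites, disjoint from and adjacent to $S_i$. Start the process from the union of all these sets and confine it there. For $t>0$, it is extinct at time $t$ with probability at most*
$$\Delta=(t+2)\big(NT_m^{1-N}+N^2e^{-b}\big).$$
*The probability that $S_1$ has no infected site at time $t$ is at most $\Delta+1/T_m$.*

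*Proof.* Let $h=b^{15}$, $t_l=t-lh$ and $J=\lceil t/h\rceil$, extending the graphical representation to negative times. For $0\le l\le J$, require that at least two sleeves be crossed during $[t_{l+1},t_{l-1}]$, and that every $S_i$ relay to every other $S_j$ during $[t_{l+1},t_l]$.

Crossings of different sleeves are independent. Applying Lemma 1 to $S_i$ and $H_{ij}$, we see that one of the requirements fails with probability at most $\Delta$.

Start with a crossing of $[t_J,t_{J-1}]$, where $t_J\le0$. Suppose that our path ends with a crossing of $[t_{l+1},t_l]$ in $S_i$. Choose $j\ne i$ such that $S_j$ is crossed during $[t_{l+1},t_{l-1}]$. The relay gives a path ending with a crossing of $[t_l,t_{l-1}]$ in $S_j$. We thus reach $t_0=t$.

If $S_1$ is also crossed during $[t_1,t_0]$, then either our path already ends in $S_1$, or the last relay infects $S_1$ at time $t$. ∎

**Proposition.** *Fix $p_1\in(p_c,1)$. There are $\lambda_0<\lambda_1$, $\alpha>0$ and $n_0$ such that, at $\lambda=\lambda_0$,*
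$$q_n:=\mathbf P(0\text{ is $n$-bad})\le\exp(-n^\alpha)\qquad\text{for all }n\ge n_0\text{ and }p\le p_1.$$

*Proof.* Put $\alpha=\min\{\gamma/2,\;a/(4d+8)\}$. We first choose $n_0$ large, uniformly in $\lambda$, and then choose $\lambda_0$.

*Initial scales, $n_0\le n\le n_0^{1/\alpha}$.* Call an open site *bare* if it has exactly two open neighbors, and let $g=\lfloor n^\gamma\rfloor$. Consider a taut path of $n$ sites with no $g-6$ consecutive bare inner sites.

Let $D$ be a maximal set of non-bare inner sites whose indices differ by at least $3$. Every block of $g$ consecutive sites meets $D$. Each site of $D$ has an open neighbor off the path, and these neighbors are distinct by tautness. The sleeve therefore contains the second model as a subgraph.

By Lemma 2 and (4), both inequalities in the definition of a good path hold strictly at $\lambda_1$. Only finitely many sleeves occur at these scales, up to translation, and the probabilities are continuous in $\lambda$. All these paths thus remain good at some $\lambda_0\in(1/(2k),\lambda_1)$.

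A taut sequence of bare sites is determined by its first two sites. Explore it by revealing the neighbors of each site in turn. By tautness, it continues only if a previously unrevealed neighbor is open. This has conditional probability at most $1-(1-p_1)^k$. Hence
$$q_n\le k(2n+1)^d\big(1-(1-p_1)^k\big)^{g-8}\le\exp(-n^\alpha).$$

*Induction, $n>n_0^{1/\alpha}$.* Let $m=\lceil n^\alpha\rceil$, so that $n_0\le m<n$ and $n\le b_m$. Suppose that $B_n$ does not contain $m$ sites that are $m$-bad and at mutual distances greater than $2m$. Then it contains at most $M=m(4m+1)^d$ sites that are $m$-bad.

Cut a taut path of $n$ sites starting at the origin into pieces of $m$ sites and a shorter remainder. At most $M$ pieces are not good, so the good ones form at most $M+1$ runs.

To travel between two sites of the sleeve, use Lemma 3 inside each run and single bonds elsewhere. At most $(M+2)(m+2)$ single bonds are needed. The logarithm of the resulting accessibility parameter is at most
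$$CMm\le C'n^{a/4}\le n^{a/2}.$$

One run has at least $N=\lceil n^a\rceil$ pieces. For $N$ consecutive pieces of it, let $H_{ij}$ be the union of the sleeves from the neighbor of $S_i$ up to $S_j$. Lemmas 3 and 4 bound the probability of extinction by time $T_n$ by
$$(T_n+2)\big(NT_m^{1-N}+N^2e^{-n}\big)\le1/T_n.$$
So the path is good.

Sites at mutual distances greater than $2m$ are $m$-bad independently. Therefore
$$q_n\le\big((2n+1)^dq_m\big)^m\le\exp(-m^{1+\alpha}/2)\le\exp(-n^\alpha).\qquad∎$$

### 3.2. Proof of Theorem 1

The bound $\rho\le\Theta$ holds because the infection dies on every finite cluster. The upper bound in (ii) follows from (1). Equation (1) also gives
$$P(t)\le\pi(n)+\exp(-\lfloor t\rfloor e^{-K_1n}).$$
Taking $n=\ln t/(2K_1)$ proves the upper bound in (iii). By monotonicity, it remains to prove the lower bounds at $\lambda=\lambda_0$.

*Stationary density.* Let $p\le p_1$, and let $F_j$ be the event that $B_{2^j}$ contains a $2^j$-bad site. It depends only on $B_{2^{j+1}}$. If $\mathcal C$ is infinite, some outer neighbor of this box is connected to infinity outside the box. By independence,
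$$\mathbf P(F_j,\,|\mathcal C|=\infty)\le(2^{j+1}+1)^d\,q_{2^j}\,(2^{j+2}+3)^d\,\Theta(p).$$
For a large $j_0$ independent of $p$, the sum over $j\ge j_0$ is at most $\Theta(p)/2$.

Suppose that $\mathcal C$ is infinite and that no $F_j$ with $j\ge j_0$ occurs. Take an infinite path $x_0=0,x_1,\dots$ whose finite pieces are shortest open paths. The subpaths $x_{2^j},\dots,x_{2^{j+1}-1}$ are good for $j\ge j_0$. Call their sleeves $S_j$.

Define $s_{j_0}=0$ and $s_{j+1}=s_j+(b_{2^{j+1}})^{15}$. Require that $S_{j_0}$ be crossed during $[0,s_{j_0+1}]$. For every $j\ge j_0$, require also that $S_{j+1}$ be crossed during $[s_j,s_{j+2}]$ and that $S_j$ relay to $S_{j+1}$ during $[s_j,s_{j+1}]$.

By goodness and Lemma 1, the failure probabilities sum to at most $1/2$ if $j_0$ is large. When nothing fails, an infinite infection path starts in $B_{2^{j_0+1}}$. Translation invariance gives
$$\rho\ge\frac{\Theta(p)}{4|B_{2^{j_0+1}}|}.$$
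For $p>p_1$, use $\rho(p)\ge\rho(p_1)$ and decrease the constant. This proves (i).

*Lifetimes.* Let $p=p_c$, let $n$ be large, and put $m=\lceil(\ln n)^{2/\alpha}\rceil$. Then $b_m$ exceeds every fixed power of $n$. Let $E_n$ be the event that $B_{4n}$ contains no $m$-bad site. By the Proposition,
$$\mathbf P(E_n^c)\le(8n+1)^de^{-(\ln n)^2}.\tag{7}$$

Assume that $E_n$ occurs and that $|\mathcal C|\ge n$. Take a connected set of $n$ open sites containing the origin. In it, choose greedily sites $z_1=0,z_2,\dots,z_N$ at mutual distances greater than $4m$, with
$$N\ge n/(8m+1)^d\ge n/(\ln n)^{K_2}$$
for a constant $K_2$. From each $z_i$, take the first $m$ sites of a shortest open path to another chosen site. These paths are good. Their sleeves $S_i\subset B_m(z_i)$ are at mutual distances greater than $2m$.

For $i\ne j$, let $y_0,\dots,y_\ell$ be a shortest open path from $S_i$ to $S_j$. It lies in $B_{4n}$ and has $2m<\ell<n$. The sleeve of $y_1,\dots,y_\ell$ is disjoint from $S_i$.

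Cover $y_1,\dots,y_\ell$ by consecutive pieces of $m$ sites starting at $y_1$, together with the piece formed by its last $m$ sites. All these pieces are good. Let $H_{ij}$ be the union of their sleeves and $S_j$. By Lemma 3 it is $b_m^{19}$-accessible, so Lemma 4 applies.

For $t\le e^N$ we obtain $\Delta\le e^{-N}$. Together with (7), this proves (ii).

Lemma 4 also shows that, starting from the fully infected lattice, $B_m$ contains an infected site at time $t$ with probability at least $1/2$. Averaging and using translation invariance, we find that, whenever $\ln t\le n/(\ln n)^{K_2}$,
$$(2m+1)^dP(t)\ge\tfrac12\big(\pi(n)-\mathbf P(E_n^c)\big)\ge\tfrac14\pi(n).$$
The choice $n=\lceil\ln t\,(\ln\ln t)^{K_2+1}\rceil$ proves (iii). ∎

### 3.3. The generic line

Lemma 1 also bounds the tunneling exponent of the transition simulated in [5].

**Theorem 2.** *On $\mathbb Z^d$, let $p>p_c$ and $\lambda=\lambda_c(p)$. There are $K,\eta>0$ such that, for all large $L$, the process confined to the open sites of $B_L$ and started from all of them dies by time $e^{KL}$ with averaged probability at least $\eta$. In this sense $\psi\le1$.*

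*Proof.* We use a standard property of supercritical percolation, which follows from the chemical distance bound of [25] and the tail bound for finite clusters. There is $\varrho\ge1$ such that, for every fixed $M$, the following holds with probability tending to one as $L\to\infty$. Any two sites $x,y\in B_{2ML}$ whose clusters have at least $L$ sites are joined by an open path of at most $\varrho(L+|x-y|)$ steps.

Fix $M=\lceil10\varrho\rceil$. Call $v\in ML\,\mathbb Z^d$ *suitable* if this property holds around $v$ and the process in $B_L(v)$ outlives $e^{KL}$ with probability at least $1/2$.

Suppose that the conclusion fails for a large $L$. Since $1/k\le\lambda_c(p)\le\lambda_1$, continuity gives a rate $\lambda\in(1/(2k),\lambda_c(p))$ at which $v$ is suitable with probability at least $1-3\eta$. The range of dependence is bounded on the coarse lattice. For small $\eta$, the domination theorem of [26] gives an infinite self-avoiding path $v_1,v_2,\dots$ of suitable points.

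Some open component $G_i$ of $B_L(v_i)$ has mean lifetime at least $e^{KL}/(2|B_L|)$. By (1), it has at least $L$ sites if $K$ is large. Let $H_i$ be the set of sites within $3\varrho L$ open steps of a chosen site of $G_i$. Then $H_i\supset G_i$, and the sets $H_i$ are disjoint.

Adjoin to $H_{i\pm1}$ a shortest open path ending next to $H_i$. The resulting set, and $H_i$ itself, are $b$-accessible and have at most $b$ sites, with $b=e^{CL}$ and $C$ independent of $K$.

Restarting from full occupancy every $s$ units of time shows that $\Pr(\tau_H\le s)\le s/E\tau_H$. Put $h=b^{15}$ and take $K>15C+1$. Declare $(i,l)$ open if $H_i$ is crossed during $[lh,(l+2)h]$ and relays to its neighbors $H_{i\pm1}$ during $[(l+1)h,(l+2)h]$, through the sets just constructed.

By Lemma 1, the probability of this event tends to one as $L\to\infty$, uniformly in $i$ and $l$. Each such event depends on boundedly many others. By [26], an infinite open oriented path with steps $(i,l)\to(i\pm1,l+1)$ exists with positive probability. It yields an infinite infection path, contradicting $\lambda<\lambda_c(p)$. ∎

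Table 1 compares these results with earlier numerical work.

**Table 1.** Exponents in two dimensions. The percolation-line values refer to the triangular lattice and $\lambda\ge\lambda_0$. They coincide with those predicted in [7, 8].

| | Percolation line, proved here | Generic line, proved here | Generic line, simulation [5] | Transverse-field Ising, numerical [3] |
|---|---|---|---|---|
| $\psi$ | $91/48$ | $\le1$ | $0.55(3)$ | $0.48(2)$ |
| $\delta$ | $5/91$ | | $1.88(11)$ | |
| $\beta$ | $5/36$ | | $1.11(6)$ | |

## 4. Conclusion

We have derived activated scaling for the diluted contact process on a part of its phase boundary that includes rates at which the process dies on a chain. There the critical behavior is fixed by percolation, with the exponents predicted for the diluted transverse-field Ising model. The side branches of the clusters also place the entire generic critical line uniformly below the one-dimensional critical rate.

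Two gaps remain. The proof gives no numerical value for $\lambda_1-\lambda_0$, and it does not reach the multicritical point. In our units, [5] estimates $\lambda_*\approx0.775$ on the square lattice, while $\lambda_1\approx1.649$. On the generic line we have only the bound $\psi\le1$, so the infinite-randomness behavior observed there in simulations remains unproved.
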